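\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\bids}{\mathbf b}
\newcommand{\vals}{\mathbf v}
\newcommand{\ys}{\mathbf y}
\newcommand{\feas}{\mathcal X}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Wel}{\mathrm{Welfare}}
\newcommand{\Opt}{\mathrm{Opt}}

\title{Robust Auction Guarantees from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartline, Hoy, and Taggart bound the equilibrium welfare and revenue of a winner-pays-bid auction in terms of its competitive efficiency and its bidders' individual efficiency. This paper proves both bounds by integrating the inequality $y\le x+(y-x)^+$. The proof needs no closure lemmas, no inverse allocation rules, and no optimization. It also yields the best possible constant for revenue. An example shows that Myerson's payment identity, on which the original proof also relies, is a necessary hypothesis of the revenue bound.
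\end{abstract}

\section{Introduction}

The performance of an auction can often be bounded without knowing its equilibria. The main result of \citet{HHT23}, henceforth HHT, is such a bound. Suppose a winner-pays-bid mechanism has \emph{competitive efficiency} $\mu$ and its bidders have \emph{individual efficiency} $\eta$, where best response guarantees $\eta=1-1/e$. Then its welfare is at least a $\mu\eta$ fraction of the optimum. With independent regular values and monopoly reserves, its revenue is at least a $\mu\eta/2$ fraction of the optimum. This paper gives a shorter proof of both statements.

HHT follow the area \emph{to the left of} a bidder's allocation curve. That area depends on a target allocation and is not linear in the curve. Their route from single bid profiles to revenue therefore has five stages. They prove closure under reserves. They prove closure under convex combination, which reduces all priors to degenerate ones. They invert the interim curve, integrate, and minimize over the bidder's utility. They extend that estimate to virtual values. Finally they sum along the interim allocations of the optimal mechanism.

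We follow the area \emph{below} the curve. For an example, take a first-price auction in which bidder $i$ must beat the threshold $\tau_i$. No threshold exceeds the revenue, so any numbers $c_i$ satisfy
\[
\max\nolimits_i c_i\le \text{revenue}+\sum\nolimits_i(c_i-\tau_i)^+ .
\]
The term $(c_i-\tau_i)^+$ is the area below $i$'s allocation curve between the bids $0$ and $c_i$. It is linear in the curve and makes no reference to the optimal allocation, so it can be averaged over any joint distribution of values and bids. Lemma~\ref{lem:main} is this inequality for a general mechanism, and the two theorems are two choices of $c_i$:
\begin{itemize}
\item When $c_i$ is $\eta$ times the value, the area is at most the bidder's utility. This gives the welfare bound (Theorem~\ref{thm:welfare}).
\item When $c_i$ is $\eta$ times the positive part of the virtual value, the area is at most her virtual surplus. This gives the revenue bound (Theorem~\ref{thm:revenue}) for every $\eta$. HHT prove the case $\eta=1-1/e$.
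\end{itemize}

The proof is complete at the end of Theorem~\ref{thm:revenue}. The rest of the paper shows that it loses nothing:
\begin{itemize}
\item Moving the endpoint of the integral improves the revenue constant to the root $\rho$ of $\rho=\mu(1-\rho+\rho\ln\rho)$. This constant is optimal for every $\mu$.
\item Both revenue proofs use the identity between expected revenue and expected virtual surplus. HHT present it as a consequence of a condition they call no bidder communication. We list it as a hypothesis, because that condition admits coarse correlated equilibria in which both the identity and the revenue bound fail.
\end{itemize}
We do not revisit HHT's computations of $\mu$ for particular rules, or their extensions to all-pay and simultaneous auctions.

\subsection{Related Work}

The two efficiency parameters originate in \citet{HHT14} as revenue covering and value covering. \citet{DK15} study the first under the name permeability. The recent survey of \citet{H26} follows HHT in its treatment of welfare. Two of our ingredients come from HHT. The area formula in Definition~\ref{def:ce} appears inside their proof of closure under convex combination, and they too charge the area created by a reserve to the bidder's own payment. Counting revenue twice, once as payments and once as virtual surplus, goes back to \citet{HR09}.

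The closest short proofs are smoothness arguments for welfare. The integral of $1/(v-z)$ in Lemma~\ref{lem:br} is the computation behind the randomized deviation of \citet{ST13}; see also \citet{RST17}. \citet{HNS17} use that deviation, with a variable endpoint, for the single-item auction, and they use value covering for general mechanisms. We borrow the variable endpoint in Corollary~\ref{cor:sharp}. Those arguments do not treat revenue. Here one inequality covers welfare and revenue, fractional allocations, reserves, and arbitrary $\eta$.

Splitting an optimum into prices and the surplus above those prices is standard for prophet inequalities \citep{SC84}. \citet{DFKL17} connect that method to smoothness and permeability. \citet{FLN16} show that coarse correlated equilibria can depress first-price revenue under complete information.

\section{Preliminaries}

There are $n$ agents with private values $v_i\ge0$ of finite mean, and a set $\feas\subseteq[0,1]^n$ of feasible allocations. A \emph{winner-pays-bid} mechanism maps nonnegative bids $\bids$ to an allocation $\mathbf x(\bids)\in\feas$ and collects $\Rev(\bids)=\sum_i b_ix_i(\bids)$. Each $x_i$ is nondecreasing in $b_i$. The mechanism has \emph{reserves} $\mathbf r$ if $x_i(\bids)=0$ whenever $b_i<r_i$; without reserves we take $\mathbf r=\mathbf 0$. We write $z\vee r$ for $\max(z,r)$ and $z^+$ for $z\vee0$.

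An \emph{equilibrium} is a joint distribution of $(\vals,\bids)$, with arbitrary correlation unless we say otherwise. Conditional on $v_i$, let $\bar x_i$ and $p_i$ be agent $i$'s expected allocation and payment, and let $u_i=v_i\bar x_i-p_i$ be her utility. Her interim allocation curve is
\[
g_i(z)=\E[x_i(z,\bids_{-i})\mid v_i].
\]
All four depend on $v_i$, which we suppress. The equilibrium satisfies \emph{$(1-\epsilon)$-best response} if $u_i\ge(1-\epsilon)(v_i-z)g_i(z)$ for all $i$, $v_i$, and $z$. \emph{Best response} is the case $\epsilon=0$. The objectives are $\Rev=\E\sum_ip_i$ and $\Wel=\E\sum_iu_i+\Rev$. For a random vector $\mathbf c$, put
\[
\Opt(\mathbf c)=\E\max_{\ys\in\feas}\sum\nolimits_i c_iy_i ,
\]
so that the optimal welfare is $\Opt(\vals)$.

For revenue, values are independent and \emph{regular}: $v_i$ has distribution function $F_i$ and density $f_i$ on an interval, and the virtual value $\phi_i=v_i-(1-F_i(v_i))/f_i(v_i)$ is nondecreasing in $v_i$. The \emph{monopoly reserve} is the infimum of the values with $\phi_i\ge0$. An equilibrium \emph{respects reserves} if $b_i\ge r_i$ exactly when $v_i\ge r_i$.

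Like HHT, we use two facts from \citet{M81}. First, no Bayesian incentive compatible and individually rational mechanism earns more than $\Opt(\boldsymbol\phi^+)$. Second, Bayes-Nash equilibria under monopoly reserves satisfy the \emph{payment identity}
\begin{equation}\label{eq:myerson}
\Rev=\E\sum\nolimits_i\phi_i\bar x_i .
\end{equation}
The revenue theorem below applies to any equilibrium, Bayes-Nash or not, for which \eqref{eq:myerson} holds.

\section{Competitive Efficiency}

HHT define the \emph{threshold surplus} of a nondecreasing curve $h$ at level $y$ as the integral of its inverse from $0$ to $y$. Sliced the other way, this area is $\int_0^\infty(y-h(z))^+\,dz$. They discount a reserve $r$ by omitting the levels below $h(r)$, which replaces $h(z)$ by $h(z\vee r)$.

\begin{definition}\label{def:ce}
A mechanism with reserves $\mathbf r$ has \emph{competitive efficiency} at least $\mu\in(0,1]$ if, for every bid profile $\bids$ and every $\ys\in\feas$,
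\begin{equation}\label{eq:ce}
\sum\nolimits_i\int_0^\infty\big(y_i-x_i(z\vee r_i,\bids_{-i})\big)^+dz\le\Rev(\bids)/\mu .
\end{equation}
\end{definition}

For instance, the first-price auction has $\mu=1$, since the $i$th integral is at most $y_i\max_jb_j$.

HHT's general definition asks for an interim version of \eqref{eq:ce} under every distribution of bids. We assume it only for point masses. It is also enough to assume it before reserves are added. Their reserves turn bids below $r_i$ into unserved zero bids, so we may apply the reserve-free inequality to the resulting profile, and raising $z$ to $z\vee r_i$ only lowers the left side.

\begin{lemma}\label{lem:main}
In any equilibrium of a mechanism with competitive efficiency at least $\mu$, any functions $c_i=c_i(v_i)\ge0$ satisfy
\[
\Opt(\mathbf c)\le\E\sum\nolimits_i\int_0^{c_i}g_i(z\vee r_i)\,dz+\Rev/\mu .
\]
\end{lemma}

\begin{proof}
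Fix $\vals$, $\bids$, and $\ys\in\feas$. Integrate $y_i\le x+(y_i-x)^+$, with $x=x_i(z\vee r_i,\bids_{-i})$, over $z\in[0,c_i]$. Summing over $i$ and using \eqref{eq:ce} gives
\[
\sum\nolimits_ic_iy_i\le\sum\nolimits_i\int_0^{c_i}x_i(z\vee r_i,\bids_{-i})\,dz+\Rev(\bids)/\mu .
\]
Maximize over $\ys$ and take expectations, conditioning the $i$th integral on $v_i$.
\end{proof}

\section{Welfare and Revenue Analysis}

Section~\ref{sec:ie} reads individual efficiency as a bound on the area below $g_i$. Section~\ref{sec:perf} substitutes that bound into Lemma~\ref{lem:main}. Section~\ref{sec:lb} gives two examples, which the proofs do not use.

\subsection{Individual Efficiency}\label{sec:ie}

\begin{definition}
An equilibrium has \emph{individual efficiency} at least $\eta>0$ if, for all $i$ and $v_i$ and all $y\in[0,1]$,
\[
u_i+\int_0^\infty(y-g_i(z))^+dz\ge\eta v_iy .
\]
\end{definition}

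At the level $y=g_i(\eta v_i)$, the integral equals $\eta v_iy-\int_0^{\eta v_i}g_i(z)\,dz$, and the condition reads
\begin{equation}\label{eq:ie}
\int_0^{\eta v_i}g_i(z)\,dz\le u_i .
\end{equation}
Conversely, \eqref{eq:ie} gives every other level, by integrating $y\le g_i+(y-g_i)^+$ over $[0,\eta v_i]$. We work with \eqref{eq:ie} from now on.

\begin{lemma}\label{lem:br}
Under best response, individual efficiency is at least $\eta=1-1/e$.
\end{lemma}

\begin{proof}
$\displaystyle\int_0^{\eta v_i}g_i(z)\,dz\le\int_0^{\eta v_i}\frac{u_i}{v_i-z}\,dz=u_i\ln\frac1{1-\eta}=u_i$.
\end{proof}

HHT's other bounds on $\eta$ for these mechanisms are as quick. Under $(1-\epsilon)$-best response, the same line gives $\eta=1-e^{-(1-\epsilon)}\ge(1-\epsilon)(1-1/e)$. If in addition $g_i$ steps from $0$ to $1$ at $\tau_i$, then $\eta=1-\epsilon$ works, because the area is $(\eta v_i-\tau_i)^+\le\eta(v_i-\tau_i)^+\le u_i$.

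\subsection{Performance Guarantees}\label{sec:perf}

\subsubsection{Welfare}

\begin{theorem}\label{thm:welfare}
Let a winner-pays-bid mechanism without reserves have competitive efficiency at least $\mu$. Every equilibrium with individual efficiency at least $\eta$ obtains at least a $\mu\eta$ fraction of the optimal welfare. In particular, best response guarantees the fraction $\mu(e-1)/e$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:main} with $c_i=\eta v_i$, together with \eqref{eq:ie} and $\mu\le1$, gives
\[
\eta\,\Opt(\vals)\le\E\sum\nolimits_iu_i+\Rev/\mu\le\Wel/\mu .\qedhere
\]
\end{proof}

\subsubsection{Revenue}

\begin{theorem}\label{thm:revenue}
Let values be independent and regular, and let a winner-pays-bid mechanism with monopoly reserves have competitive efficiency at least $\mu$. Every equilibrium that respects reserves, satisfies \eqref{eq:myerson}, and has individual efficiency at least $\eta$ obtains at least a $\mu\eta/2$ fraction of the optimal revenue. In particular, best response guarantees the fraction $\mu(e-1)/2e$.
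\end{theorem}

\begin{proof}
If $v_i>r_i$, then $0\le\phi_i\le v_i$, and
\begin{equation}\label{eq:chain}
\int_0^{\eta\phi_i^+}g_i(z\vee r_i)\,dz
\le\frac{\phi_i}{v_i}\int_0^{\eta v_i}g_i(z\vee r_i)\,dz
\le\frac{\phi_i}{v_i}\,(p_i+u_i)
=\phi_i\bar x_i .
\end{equation}
The first inequality holds because the integrand is nondecreasing. For the second, the range $z<r_i$ contributes at most $r_ig_i(r_i)\le p_i$, since the agent bids at least $r_i$, and the rest contributes at most $u_i$ by \eqref{eq:ie}. If $v_i<r_i$, both ends of \eqref{eq:chain} are zero, and $v_i=r_i$ has probability zero. Lemma~\ref{lem:main} with $c_i=\eta\phi_i^+$, together with \eqref{eq:myerson}, now gives
\[
\eta\,\Opt(\boldsymbol\phi^+)\le\Rev+\Rev/\mu\le2\,\Rev/\mu .\qedhere
\]
\end{proof}

Under best response we are free to choose where the integral stops. Let $\rho\in(0,1/e)$ solve
\begin{equation}\label{eq:rho}
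\rho/\mu=1-\rho+\rho\ln\rho .
\end{equation}
There is exactly one such root, since the right side decreases from $1$ to $1-2/e<1/e$ on this interval. For $\mu=1$ it is $\rho\approx0.3178$, compared with $(e-1)/2e\approx0.3161$. The gain is larger for small $\mu$, where $\rho/\mu$ tends to $1$.

\begin{corollary}\label{cor:sharp}
Under best response, the fraction in Theorem~\ref{thm:revenue} can be replaced by $\rho$.
\end{corollary}

\begin{proof}
Put $\eta=1-\rho$ and $\lambda=\ln(1/\rho)\ge1$. The proof of Lemma~\ref{lem:br} gives \eqref{eq:ie} with $\lambda u_i$ on the right, so \eqref{eq:chain} holds with $\lambda\phi_i\bar x_i$ on the right. Hence $(1-\rho)\,\Opt(\boldsymbol\phi^+)\le(\lambda+1/\mu)\,\Rev$. By \eqref{eq:rho}, $\lambda+1/\mu=(1-\rho)/\rho$.
\end{proof}

\subsection{Lower Bounds}\label{sec:lb}

In each example we verify \eqref{eq:ce} without reserves and then add monopoly reserves. The examples also meet HHT's interim definition of competitive efficiency, which follows from \eqref{eq:ce} by Jensen's inequality for $(\cdot)^+$, conditional on $v_i$.

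\subsubsection{Tightness of the Revenue Constant}

\begin{proposition}
For every $\mu\in(0,1]$, Corollary~\ref{cor:sharp} fails for any constant larger than $\rho$, even in pure Bayes-Nash equilibrium with identically distributed values.
\end{proposition}

\begin{proof}
Let $h(z)=\rho/(1-z)$ for $z\le1-\rho$, and $h(z)=1$ for larger $z$. Let $T(y)=\int_0^\infty(y-h(z))^+dz$, so that $T(1)=\rho/\mu$ by \eqref{eq:rho}. Take a large integer $k$, and set $K=\rho k+1\ge1/\rho$ and $n=k^2$. The environment is
\[
\feas=\Big\{\ys\in[0,1]^n:\sum\nolimits_iT(y_i)\le(K-1)/\mu\Big\},
\]
in which any $k$ agents can be fully served.

\emph{Mechanism.} For $\bids\ne\mathbf0$, let the price level $m>0$ be the unique solution of
\begin{equation}\label{eq:level}
\sum\nolimits_jb_j\,h(b_j/m)=Km .
\end{equation}
A positive bid receives $x_i=h(b_i/m)$ and a zero bid receives nothing, so $\Rev(\bids)=Km$. Writing $z_j=b_j/m$, we have $\sum_jz_jh(z_j)=K$. Raising $b_i$ raises $m$, which weakly lowers every other $z_j$ and so weakly raises $z_i$. Thus the rule is monotone. It is feasible because $T(h(z))\le z(h(z)-\rho)\le(1-\rho)zh(z)$ and $(1-\rho)K\le K-1$.

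\emph{Competitive efficiency.} Fix $\bids\ne\mathbf0$ and let $m'=Km/(K-1)$. Suppose agent $i$ switches to a bid $z\in(0,m']$. At $m'$, the left side of \eqref{eq:level} is then at most $m'+Km=Km'$, so the new price level is at most $m'$. Hence $x_i(z,\bids_{-i})\ge h(z/m')$, and this extends to $z>m'$ by monotonicity. The left side of \eqref{eq:ce} is therefore at most $m'\sum_iT(y_i)\le Km/\mu$. At $\bids=\mathbf0$ it is zero, since a lone positive bid is fully served.

\emph{Equilibrium.} Define $r$ by $nrh(r)=K$, so that $r\to0$ as $k\to\infty$. Let $\Pr[v_i>t]=r/t$ on $[r,1-r]$, and spread the remaining mass uniformly on $[1-r,1]$. The virtual value is $0$ on the first piece and $2v_i-1$ on the second. The distribution is thus regular with monopoly reserve $r$. If everyone bids $r$, then $m=1$. A deviation to $z\in(r,v_i)$ raises $m$, so it earns at most
\[
\rho\,\frac{v_i-z}{1-z}\le\rho\,\frac{v_i-r}{1-r},
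\]
which is the utility from bidding $r$. Other deviations earn at most zero. This is therefore an equilibrium, with revenue $K=\rho k+1$.

\emph{Optimal revenue.} Offer the price $1-r$ to the agents in turn until $k$ accept. The number of willing agents is binomial with mean $K/\rho\ge k$ and variance at most $K/\rho$. The revenue is at least $(1-r)(k-\sqrt{K/\rho})=(1-o(1))k$.
\end{proof}

This proposition concerns the whole class of mechanisms with competitive efficiency at least $\mu$. It does not determine the constant for the single-item first-price auction.

\subsubsection{Necessity of the Payment Identity}

An equilibrium has \emph{no bidder communication}, in the sense of HHT, if each $b_i$ is independent of $\vals_{-i}$ given $v_i$. Myerson's argument for \eqref{eq:myerson} requires that no type gain by imitating another. Best response rules out only deviations to fixed bids, which is weaker when bids follow a common signal. The next example exploits the difference.

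\begin{proposition}
If \eqref{eq:myerson} is replaced by no bidder communication in Theorem~\ref{thm:revenue}, then no positive fraction of the optimal revenue is guaranteed, even with $\mu=1$ and best response.
\end{proposition}

\begin{proof}
Choose large integers $M\ge e^2$, then $L$, then $n$, such that the supplies $s_j=2n/(jM^{j-1})$ are integers for $j=1,\dots,L$. Put
\[
H=LM^{L-1},\qquad B=\frac1L\sum\nolimits_js_jM^j\le\frac{2nM(1+\ln L)}{L}.
\]
There are $n$ buyers, each with $\Pr[v>t]=1/t$ on $[1,H]$ and the remaining mass uniform on $[H,2H]$. Note that $\Pr[v\ge t]\le1/t$ for all $t>0$. There is also a sponsor with value uniform on $[B,2B]$, and a caller with value uniform on $[1,2]$. These distributions are regular, with monopoly reserves $1$, $B$, and $1$.

\emph{Mechanism.} The sponsor is served whenever her bid $b_0$ is positive. The caller is never served, and $\theta$ denotes the fractional part of his bid. One of $L$ auctions is run, chosen uniformly. Auction $j$ serves up to $s_j$ buyers, highest bids first, among those whose bids are positive and at least the floor $(b_0/B)M^{j-\theta}$. A feasible allocation is an average of $L$ allocations, the $j$th of which serves at most $s_j$ buyers and possibly the sponsor.

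\emph{Competitive efficiency.} In auction $j$, a buyer's threshold is at most the lowest winning bid if the supply sells out, and at most the floor otherwise. Any $s_j$ thresholds therefore sum to at most the buyers' payments in that auction plus $s_jM^jb_0/B$. The sponsor's threshold is zero. Averaging over $j$ and using convexity of $(\cdot)^+$ gives \eqref{eq:ce} with $\mu=1$.

\emph{Equilibrium.} The sponsor bids $B$. The caller bids $1+\theta$, with $\theta$ uniform on $[0,1)$ and independent of all values. Both are best responding. A buyer's bid $z\in[1,M^L]$ clears $\lfloor\log_Mz+\theta\rfloor$ floors, which is $\log_Mz$ on average. No fixed bid therefore earns more than
\begin{equation}\label{eq:fixed}
\max_{1\le z\le v}\ (v-z)(\log_Mz)/L .
\end{equation}
The maximizer $d$ satisfies $v=d(1+\ln d)$, and $d\le M^L$ since $v\le2H$. In equilibrium the buyer rounds $d$ down to the nearest floor, and bids $1$ if $d$ is below every floor. Each bid depends only on $\theta$ and the bidder's own value, so there is no bidder communication. Reserves are respected.

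Given $\theta$, a buyer clears floor $j$ exactly when $d\ge M^{j-\theta}$. This has probability at most
\begin{equation}\label{eq:enter}
\frac{1}{M^{j-\theta}\,(1+(j-1)\ln M)}\le\frac{s_j}{2n}.
\end{equation}
The rounded bid clears the same floors as $d$ and is no larger. If $d\le M$, it enters at most auction~$1$, whose supply never binds, so it earns at least \eqref{eq:fixed}. If $d>M$, it clears at least one floor and equals $dM^{-U}$ with $U$ uniform on $[0,1)$. Since $\E M^{-U}\le1/\ln M\le1/2$, it would beat \eqref{eq:fixed} by at least $d/2L\ge1/L$ if supplies were unlimited. By \eqref{eq:enter} and Chebyshev's inequality, the probability that the other buyers exhaust some supply tends to zero as $n$ grows, uniformly in $\theta$. That event costs the buyer at most $2H$. Best response thus holds for large $n$.

\emph{Revenue.} A buyer who bids floor $j$ pays at most $(j/L)M^{j-\theta}$. By \eqref{eq:enter}, her expected payment is at most
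\[
\frac1L\sum_{j=1}^L\frac{j}{1+(j-1)\ln M}\le\frac1L+\frac2{\ln M}.
\]
Adding the sponsor's payment $B$, we see that $\Rev/n$ can be made arbitrarily small. On the other hand, any $s_L=2n/H$ buyers can be fully served. Offering the price $H$ until that many accept earns $(1-o(1))n$.
\end{proof}

\end{document}
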